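\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,semicolon,authoryear]{natbib}
\usepackage{xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{\rightsquigarrow}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tf}{\tilde f}
\newcommand{\mdm}{\texttt{mdm}\xspace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title[Multiparameter Morse inequalities with cycles]{Morse Inequalities for Multiparameter Discrete Morse Functions with Cycles}
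\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse inequalities of Brouillette, Allili and Kaczynski for the critical components of a multiparameter discrete Morse function assume that the connections between components form no cycle, and they can fail otherwise. The purpose of this paper is to remove that assumption. First, we give a Morse equation which holds for every such function and reduces to theirs in the acyclic case. Second, for two parameters, we compute its new terms by a min--max formula: each component determines staircases in the plane, and the correction term comes from a maximum matching along their crossings. Third, for any number of parameters, we show that these terms are optimal among local ones, when isolated critical points and a shift of indices are allowed. Finally, we prove that computing the optimal bound is NP-hard from three parameters on.
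\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The discrete Morse theory of \citet{Forman1998} describes the homology of a simplicial complex $K$ by means of a small set of critical simplices, and it is widely used to simplify computations in persistent homology. Data depending on several parameters call for vector-valued functions. The corresponding notion is that of a multidimensional discrete Morse (\mdm) function $f:K\to\R^k$, which was introduced by \citet{Allili2019} and studied systematically by \citet*{BAK}.

Like the Pareto critical points of a smooth map, the critical simplices of such a function come in groups, called critical components. Each component $C$ spans an isolated invariant set $M(C)$ in the sense of \citet{Mrozek2017}, with a Conley polynomial $P_{M(C)}$. The final theorem of \citet[Theorem 7.8]{BAK} states that
\begin{equation}\label{eq:BAK}
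\sum_C P_{M(C)}(t)=P_K(t)+(1+t)Q(t),
\end{equation}
where $Q$ has non-negative coefficients, provided that the connections between components form no cycle. The smooth inequalities of \citet{Wan1975} need a hypothesis of the same kind. Relating the components to the homology of $K$ without it is proposed as future work by \citet[Section 8]{BAK}. The hypothesis cannot simply be deleted, since both the weak inequalities and the formula for the Euler characteristic may then fail.

Several works come near this question. For smooth maps to the plane, \citet{Budney2023} avoid the no-cycle condition by restricting the bifiltration to a monotone path, which gives one set of inequalities for each path. \citet{Landi2019} and \citet{Guidolin2021} compare numbers of critical cells with the Betti tables of persistence modules, grade by grade. \citet{Lipinski2023} study decompositions of invariant sets in which cycles are permitted. Within the \mdm theory, \citet{Brouillette2024} relates critical simplices to discrete Pareto sets, while \citet{Pamuk2026} pass to regular CW complexes and examine the case $Q=0$ of \eqref{eq:BAK}. To our knowledge, no extension of \eqref{eq:BAK} to functions with cycles has been given.

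In this paper, we determine how much the local structure of the components says about the Betti numbers of $K$. By local structure we mean the indices and values of the critical points, together with the incidence numbers between points whose values share a coordinate. These are the incidences that hold a component together. From them we define a polynomial $\Lambda_C$ for each component and a correction term $\kappa$, and we obtain, for every \mdm function,
\begin{equation}\label{eq:main}
\sum_{C\text{ on no cycle}}P_{M(C)}(t)+\sum_{C\text{ on a cycle}}\Lambda_C(t)+(1+t)\kappa(t)=P_K(t)+(1+t)Q(t).
\end{equation}
When there is no cycle, this is \eqref{eq:BAK}. Moreover, $\Lambda_C=P_{M(C)}$ whenever no value on $C$ exceeds another one in all coordinates.

The new terms are defined by a minimal rank completion problem, of the type considered by \citet{Haemers1979} and \citet{Woerdeman1993}, and \eqref{eq:main} follows quickly from the definitions. The substance of the paper is to solve that problem and to show that nothing better is true. For $k=2$, the minimal rank is the largest number of disjoint segments in a planar diagram of staircases, and $\kappa$ is bounded by the number of crossings between different components. For every $k$ and every prescribed family of components, each of the resulting strong inequalities is an equality for some \mdm function. For $k=2$, a single function gives equality in all of them. In these statements we allow additional isolated critical points and a common shift of the indices; no optimality is claimed for a fixed complex. For $k\geq3$, simultaneous equality can be impossible and the optimal bound is NP-hard to compute.

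The text is arranged in the following way. Section~\ref{sec:prelim} collects the background and two examples with cycles. The general Morse equation is Theorem~\ref{thm:equation} in Section~\ref{sec:equation}. Section~\ref{sec:two} deals with two parameters and leads to the min--max formula of Theorem~\ref{thm:minmax}. Optimality is the subject of Section~\ref{sec:optimal} and is stated in Theorem~\ref{thm:optimal}. Section~\ref{sec:three} treats three or more parameters, and a last section lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multidimensional discrete Morse functions}
For $a,b\in\R^k$, we write $a\preceq b$ if $a_i\le b_i$ for all $i$, $a\precneqq b$ if in addition $a\ne b$, and $a\ll b$ if $a_i<b_i$ for all $i$. We put $\one=(1,\dots,1)$.

Let $K$ be a finite simplicial complex and $f:K\to\R^k$. A \emph{gradient pair} consists of a simplex $\beta$ and a facet $\alpha$ of $\beta$ with $f(\beta)\preceq f(\alpha)$. The function $f$ is \mdm if its gradient pairs are disjoint and $f(\alpha)\precneqq f(\beta)$ for every other facet $\alpha$ of a simplex $\beta$ \citep[Definition 4.1 and Proposition 4.3]{BAK}. A simplex in no gradient pair is a \emph{critical point}, and its \emph{index} is its dimension. The set of critical points is denoted by $\cC$. A subcomplex is \emph{compatible} if it contains both or neither of the members of each gradient pair.

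The gradient flow is a multivalued map. It sends a critical point to all its faces, itself included. In a gradient pair $\alpha\subset\beta$, it sends $\alpha$ to $\beta$, and $\beta$ to its proper faces other than $\alpha$. We write $\sigma\flow\tau$ if $\tau$ is reached from $\sigma$ in at least one step. For distinct critical points,
\begin{equation}\label{eq:descent}
\sigma\flow\tau\quad\Longrightarrow\quad f(\tau)\precneqq f(\sigma)\ \text{ and }\ \dim\tau<\dim\sigma.
\end{equation}
The first conclusion is \citep[Corollary 5.9]{BAK}. For the second, assign to both members of a gradient pair the smaller of their dimensions, and to a critical point its own. This number never increases along the flow and drops on leaving a critical point.

The \emph{Morse set} of $I\subseteq\cC$ is
\[
M(I)=\{\pi\in K\mid \sigma\flow\pi\flow\tau\text{ for some }\sigma,\tau\in I\}.
\]
Its \emph{Conley polynomial} $P_{M(I)}$ is the rational Poincar\'e polynomial of the pair formed by its closure $\Cl M(I)$ and by $\Ex M(I)=\Cl M(I)\setminus M(I)$. We write $P_K=\sum\beta_p(K)t^p$ for the Poincar\'e polynomial of $K$. We call $I$ \emph{convex} if $M(I)\cap\cC=I$.

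\subsection{The Morse complex}
The gradient of $f$ is also that of a real-valued discrete Morse function \citep[Corollary 4.10]{BAK}, so the following facts from \citet[Sections 3 and 6--8]{Forman1998} apply. Counting gradient paths with signs defines a differential $D$ on $\Z^{\cC}$, and $D_{\tau\sigma}\neq0$ implies $\sigma\flow\tau$. There is a chain map from $(\Z^\cC,D)$ to the simplicial chains of $K$ which sends $\sigma$ to $\sigma$ plus a combination of non-critical simplices. For each compatible subcomplex $L$, it restricts to a quasi-isomorphism from $\Z^{\cC\cap L}$ to the chains of $L$. Moreover, $L$ has the homotopy type of a CW complex with one cell for each of its critical points, of the same dimension.

We denote by $D_p$ the block of $D$ with rows of index $p$ and columns of index $p+1$, and by $D_p[I]$ its submatrix with rows and columns in $I$. Let $N_I(t)=\sum_{\sigma\in I}t^{\dim\sigma}$.

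\begin{lem}\label{lem:conley}
If $I\subseteq\cC$ is convex, then
\[
P_{M(I)}(t)=N_I(t)-(1+t)\sum_p\rank D_p[I]\;t^p .
\]
For $I=\cC$, the right-hand side also equals $P_K(t)$.
\end{lem}

\begin{proof}
Let $L$ be the set of simplices reached from $I$, and let $L'=L\setminus M(I)$ consist of those which do not reach $I$. A face of a simplex reached from $I$ is reached from $I$, and a coface of a simplex reaching $I$ reaches $I$ \citep[Lemma 3.3]{BAK}. Since the lower member of a gradient pair flows to the upper one, $L$ and $L'$ are compatible subcomplexes. The pairs $(L,L')$ and $(\Cl M(I),\Ex M(I))$ have the same chain complex, and the critical points in $L\setminus L'$ are those of $I$. Hence their homology is computed by the matrices $D_p[I]$, and the formula follows from rank and nullity. For the last claim, use the pair $(K,\emptyset)$.
\end{proof}

We say that $P$ \emph{dominates} $P'$ if $P-P'=(1+t)Q$ for a polynomial $Q$ with non-negative coefficients. By Lemma~\ref{lem:conley}, finding a polynomial which dominates $P_K$ amounts to bounding each $\rank D_p$ from below. The bound on $\rank D_p$ is the strong Morse inequality of degree $p$.

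\subsection{Critical components}
Relate two critical points $\sigma,\tau$ when $\sigma\flow\tau$ and $f_i(\sigma)=f_i(\tau)$ for some $i$. The classes of the equivalence relation so generated are the \emph{critical components} \citep[Definition 7.3]{BAK}. Draw an arrow from a component to a different one if a point of the first flows to a point of the second. The function $f$ is \emph{acyclic} if this directed graph has no cycle.

\begin{ex}\label{ex:square}
We take the function of \citep[Example 7.4(d)]{BAK}. The complex is a circle with vertices $a,b,c,d$, and
\begin{gather*}
f(a)=(0,2),\quad f(ab)=(4,2),\quad f(b)=f(bc)=(3,1),\\
f(c)=(2,0),\quad f(cd)=(2,4),\quad f(d)=f(da)=(1,3).
\end{gather*}
The components $\{a,ab\}$ and $\{c,cd\}$ form a cycle. Each is its own Morse set and has Conley polynomial $0$, whereas $P_K=1+t$. So the weak inequalities implied by \eqref{eq:BAK} fail.
\end{ex}

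\begin{ex}\label{ex:triangle}
On a full triangle $abc$, let $f(b)=f(c)=(-2,-2)$ and
\begin{gather*}
f(bc)=(-1,-1),\quad f(a)=(0,0),\quad f(ac)=(1,1),\\
f(ab)=(2,0),\quad f(abc)=(2,2).
\end{gather*}
Every simplex is critical. The only component with more than one point is $C=\{a,ab,abc\}$, and $M(C)=C\cup\{ac\}$ has Conley polynomial $0$. The left-hand side of \eqref{eq:BAK} is $2+2t$, so \eqref{eq:BAK} fails even at $t=-1$.
\end{ex}

\section{A Morse equation without acyclicity}\label{sec:equation}

\subsection{Local polynomials}

\begin{defn}[Graded matrix]
A \emph{graded matrix} is a rational matrix $A$ whose rows $r$ and columns $c$, together called \emph{generators}, carry values in $\R^k$ such that $A_{rc}\neq0$ implies $f(r)\precneqq f(c)$. A position $(r,c)$ with $f(r)\precneqq f(c)$ is \emph{strict} if $f(r)\ll f(c)$, and \emph{tied} otherwise. A matrix is \emph{strict} if it vanishes outside the strict positions. A \emph{completion} of $A$ is the sum of $A$ and a strict matrix, and $\rho(A)$ denotes the least rank of a completion.
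\end{defn}

Thus $\rho(A)$ depends only on the values and on the tied entries. It is not affected by generators without nonzero tied entries.

An \emph{elementary operation} adds a multiple of a row $r'$ to another row $r$ with $f(r)\preceq f(r')$, or a multiple of a column $c'$ to another column $c$ with $f(c')\preceq f(c)$. Such an operation preserves rank and acts bijectively on graded matrices and on strict matrices, so it preserves $\rho$. The same is true of rescaling a generator.

By \eqref{eq:descent}, each $D_p$ is a graded matrix. By the definition of the components, \emph{every nonzero tied entry of $D_p$ joins two points of the same component.}

\begin{defn}[Local polynomial]
For $I\subseteq\cC$, let $\rho_p(I)=\rho(D_p[I])$ and
\[
\Lambda_I(t)=N_I(t)-(1+t)\sum_p\rho_p(I)t^p .
\]
If $I$ is a union of components $C$, let $\kappa_p(I)=\sum_{C\subseteq I}\rho_p(C)-\rho_p(I)$. We call $I$ \emph{flat} if there are no $\sigma,\tau\in I$ with $f(\tau)\ll f(\sigma)$.
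\end{defn}

\begin{prop}\label{prop:local}
Let $f:K\to\R^k$ be \mdm and let $I\subseteq\cC$.
\begin{enumerate}
\item If $I$ is convex, then $\Lambda_I$ dominates $P_{M(I)}$, with equality if $I$ is also flat. In particular, $\Lambda_\cC$ dominates $P_K$.
\item A flat component $C$ is convex, so that $\Lambda_C=P_{M(C)}$.
\item If $I$ is a union of components, then $\kappa_p(I)\ge0$ and
\[
\Lambda_I(t)=\sum_{C\subseteq I}\Lambda_C(t)+(1+t)\sum_p\kappa_p(I)t^p .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $D_p[I]$ is a completion of itself, and it is the only one when $I$ is flat. So (1) follows from Lemma~\ref{lem:conley}. For (2), let $\sigma\flow\pi\flow\tau$ with $\sigma,\tau\in C$ and $\pi$ critical. Then $f(\tau)\preceq f(\pi)\preceq f(\sigma)$. By flatness the two extreme values share a coordinate, which $f(\pi)$ shares as well, so $\pi\in C$. For (3), a block diagonal sum of completions of the $D_p[C]$ is a completion of $D_p[I]$. The displayed identity is a restatement of the definitions.
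\end{proof}

\subsection{The Morse equation}
A \emph{cluster} is the union of the critical components in one strongly connected class of the graph of components. It is \emph{cyclic} if it contains at least two components. We set
\[
\kappa_p=\sum_{S\text{ cyclic cluster}}\kappa_p(S),\qquad \kappa(t)=\sum_p\kappa_pt^p .
\]

\begin{thm}\label{thm:equation}
Every \mdm function $f:K\to\R^k$ satisfies \eqref{eq:main} for some polynomial $Q$ with non-negative coefficients. Consequently, if $m_p$ is the coefficient of $t^p$ in the total of the two sums in \eqref{eq:main}, then
\begin{enumerate}
\item $\displaystyle\kappa_p+\sum_{j\le p}(-1)^{p-j}m_j\ \geq\ \sum_{j\le p}(-1)^{p-j}\beta_j(K)$ for all $p$;
\item $m_p+\kappa_p+\kappa_{p-1}\geq\beta_p(K)$ for all $p$, where $\kappa_{-1}=0$;
\item $\sum_p(-1)^pm_p=\chi(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
In a suitable order of the clusters, $D_p$ is block triangular. Hence $\rank D_p\ge\sum_S\rank D_p[S]$. For a cyclic cluster we use $\rank D_p[S]\ge\rho_p(S)$. Any other cluster is a component on no cycle. Such a component is convex, since a foreign critical point in its Morse set would create a cycle. By Lemma~\ref{lem:conley}, the polynomial
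\[
\sum_{C\text{ on no cycle}}P_{M(C)}+\sum_{S\text{ cyclic}}\Lambda_S
\]
therefore dominates $P_K$, and Proposition~\ref{prop:local}(3) gives \eqref{eq:main}. Statements (1), (2) and (3) follow by dividing by $1+t$, by comparing coefficients, and by setting $t=-1$.
\end{proof}

If $f$ is acyclic, this is \citep[Theorem 7.8]{BAK}. If the components lying on cycles are flat, the numbers $m_p$ are still exactly those of that theorem. The proof also shows that $\Lambda_\cC$ dominates the left-hand side of \eqref{eq:main}, because $\rho_p(\cC)\le\sum_S\rho_p(S)$.

\begin{ex}
In Example~\ref{ex:square}, the completions of $D_0$ are the $2\times2$ matrices with a given nonzero diagonal. So $\rho_0(\cC)=1$ and $\kappa_0=1$, and \eqref{eq:main} holds with $Q=0$. In Example~\ref{ex:triangle}, we have $\Lambda_C=-t$ and $\kappa=0$, and \eqref{eq:main} reads $2+t=1+(1+t)$. The negative coefficient records that $C$ cannot occur without a further critical edge.
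\end{ex}

The next statement compares $\Lambda_\cC$ with the bounds obtained by reducing to one parameter. It also gives Morse equations, valid for all $k$, which involve only Conley polynomials.

\begin{prop}\label{prop:scalar}
Let $\varphi:\R^k\to\R$ satisfy $\varphi(a)\le\varphi(b)$ for $a\preceq b$ and $\varphi(a)<\varphi(b)$ for $a\ll b$. For a component $C$ and $s\in\R$, let $C_s=\{\sigma\in C\mid\varphi(f(\sigma))=s\}$. Then $\sum_{C,s}P_{M(C_s)}$ dominates $\Lambda_\cC$, and hence $P_K$.
\end{prop}

\begin{proof}
Each $C_s$ is flat, and it is convex by the argument of Proposition~\ref{prop:local}(2). Order these sets by $s$. A position between two points with the same $s$ is not strict. So every completion of $D_p$ is block triangular with diagonal blocks $D_p[C_s]$, and $\rho_p(\cC)\ge\sum_{C,s}\rank D_p[C_s]$. Now apply Lemma~\ref{lem:conley}.
\end{proof}

If $\gamma:\R\to\R^k$ is a path whose coordinates are increasing homeomorphisms, the choice $\varphi(a)=\max_i\gamma_i^{-1}(a_i)$ gives a discrete counterpart of the inequalities along persistence paths of \citet{Budney2023}. The single polynomial $\Lambda_\cC$ is at least as good as all of these.

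\section{Two parameters}\label{sec:two}

Throughout this section $k=2$, and the value of a generator is written $f=(x,y)$.

\subsection{Factorization through points}
We start with a matrix form of the known fact that kernels of maps between free bigraded modules are free.

\begin{lem}\label{lem:factor}
Let $A$ be a matrix of rank $n$ whose generators carry values $g\in\R^2$ such that $A_{rc}\ne0$ implies $g(r)\preceq g(c)$. Then $A=\sum_{j=1}^nw_j\psi_j$, with $w_j$ in the column space and $\psi_j$ in the row space of $A$, and there are points $u_j\in\R^2$ such that
\[
w_j(r)\ne0\Rightarrow g(r)\preceq u_j,\qquad \psi_j(c)\neq0\Rightarrow u_j\preceq g(c).
\]
In particular, if $A_{rc}\neq0$, then the box $\{u\mid g(r)\preceq u\preceq g(c)\}$ contains some $u_j$.
\end{lem}

\begin{proof}
For $i=1,2$ and $s\in\R$, let $U^i_s$ consist of the vectors of the column space which are supported on rows with $g_i\le s$. Two flags in a vector space admit a common adapted basis. So the column space has a basis $(w_j)$ such that each $U_s^i$ is spanned by some of the $w_j$. Let $u_j$ be the coordinatewise maximum of $g$ on the support of $w_j$. The column $c$ lies in $U^1_{g_1(c)}\cap U^2_{g_2(c)}$, so its expansion $\sum_j\psi_j(c)w_j$ only involves indices with $u_j\preceq g(c)$. The $n$ rows $\psi_j$ span a space containing the row space of $A$, hence equal to it.
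\end{proof}

\subsection{Staircases}

\begin{defn}[Staircase matrix]
A nonzero tied entry $(r,c)$ of a graded matrix is a \emph{bar}. It is \emph{horizontal} if $y(r)=y(c)$ and \emph{vertical} if $x(r)=x(c)$. A \emph{staircase matrix} is a graded matrix whose nonzero entries are all bars, and in which each generator belongs to at most one horizontal and at most one vertical bar.
\end{defn}

Let $B$ be a staircase matrix. Direct its horizontal bars from row to column, that is to the right, and its vertical bars from column to row, that is downwards. Then $x-y$ increases along every bar, and each generator has at most one incoming and one outgoing bar. So the generators are partitioned into directed paths, possibly of length zero, in which the two kinds of bars alternate. We call them \emph{staircases}.

Different staircases may touch or overlap in the plane. We separate them by a perturbation which remembers where each of them comes from. Give the first generator $g$ of each staircase a \emph{seed} $s(g)$. The seeds are distinct nonzero reals, larger than all coordinates of all generators when $g$ is a row, and smaller than all of them when $g$ is a column. Proceeding along each staircase, define for a row $r$ and a column $c$
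\begin{align*}
\tx(r)&=\begin{cases}\tx(c')&\text{if $(r,c')$ is a vertical bar,}\\ x(r)+\eps s(r)&\text{if $r$ has no vertical bar,}\end{cases}
&\ty(r)&=y(r)+\eps\tx(r),\\
\ty(c)&=\begin{cases}\ty(r')&\text{if $(r',c)$ is a horizontal bar,}\\ y(c)+\eps s(c)&\text{if $c$ has no horizontal bar,}\end{cases}
&\tx(c)&=x(c)+\eps\ty(c).
\end{align*}
These are polynomials in $\eps$. The constant term is the original coordinate and the leading coefficient is the seed of the staircase. For all sufficiently small $\eps\in(0,1)$, the following hold.
\begin{enumerate}
\item[(R1)] Strict inequalities between values of $x$, or of $y$, persist for $\tx$, or for $\ty$.
\item[(R2)] Two distinct generators have the same $\ty$ only if a horizontal bar joins them, and the same $\tx$ only if a vertical bar joins them.
\item[(R3)] If $y(r)=y(c)$ and $c$ has no horizontal bar, then $\ty(r)>\ty(c)$. If $x(r)=x(c)$ and $r$ has no vertical bar, then $\tx(r)>\tx(c)$.
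\end{enumerate}
Indeed, (R2) follows by comparing leading coefficients for different staircases and constant terms within a staircase, and (R3) follows by comparing the coefficients of $\eps$. For such an $\eps$, we call $\tf=(\tx,\ty)$ a \emph{resolution} of $B$.

The construction has a symmetry. Transposing the matrix, while replacing $(x,y)$ by $(-y,-x)$ and each seed by its negative, exchanges horizontal and vertical bars and preserves $x-y$.

A resolution creates new strict positions. The following lemma shows that they give no additional freedom. Its proof is in the spirit of the arrow sliding of \citet{HRW} and \citet{Popovic2023a}.

\begin{lem}\label{lem:eliminate}
Let $\tf$ be a resolution of a staircase matrix $B$, and let $E$ be a matrix supported on positions with $\tf(r)\ll\tf(c)$. Then $B+E$ can be transformed into a completion of $B$ by operations which are elementary for $f$.
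\end{lem}

\begin{proof}
Define the weight of a position by
\[
\omega(r,c)=\min\{\tx(c)-\tx(r),\ \ty(c)-\ty(r)\}.
\]
Bars have weight zero, and $E$ is supported on positions of positive weight. Suppose that $E_{rc}\ne0$ and that $(r,c)$ is not strict for $f$. We show that one elementary operation clears this entry and changes only entries of larger weight. Treating the positions in order of increasing weight then proves the lemma.

By (R1) we have $f(r)\preceq f(c)$, so these values share a coordinate. By symmetry, assume that $y(r)=y(c)$. By (R3), there is a horizontal bar $(r',c)$. Put $\delta=\ty(c)-\ty(r)$, so that $\delta\ge\omega(r,c)>0$. Since $\ty(c)=\ty(r')$ and $y(r')=y(r)$, the definition of $\ty$ on rows gives
\[
\tf(r')-\tf(r)=(\delta/\eps,\ \delta).
\]
Thus $f(r)\preceq f(r')$ by (R1), and we may clear $(r,c)$ by adding a multiple of row $r'$ to row $r$. Any other nonzero entry $(r',c')$ of row $r'$ is a vertical bar or has positive weight. In both cases $\tx(c')\ge\tx(r')$ and $\ty(c')>\ty(r')$. As $\eps<1$, it follows that $\omega(r,c')>\delta$.
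\end{proof}

The next proposition is a matrix version of the decomposition of bigraded $\Q[x,y]/(xy)$-modules into strings. We refer to \citet{BOST} for that decomposition in persistence theory and to \citet{Popovic2023a} for chain complexes. Lemma~\ref{lem:eliminate} gives a short direct proof.

\begin{prop}\label{prop:normal}
Every graded matrix with $k=2$ can be transformed by elementary operations into a completion of a staircase matrix.
\end{prop}

\begin{proof}
We use induction on the number of generators. Choose a generator maximizing $x-y$. By symmetry, assume that it is a column $c$. By induction, we may suppose that the matrix without $c$ is a completion of a staircase matrix $B_0$. By maximality, all bars in column $c$ are horizontal.

Suppose that $(r,c)$ is a bar and that $r$ has a horizontal bar $(r,c')$ in $B_0$. By maximality, $x(c')\le x(c)$, so we may clear $(r,c)$ with column $c'$. If $c'$ has a vertical bar, then maximality forces $x(c')<x(c)$, and that entry is carried to a strict position of column $c$. Hence no other tied entry changes.

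After these steps, the bars of column $c$ lie in rows $r_1,\dots,r_l$ which have no horizontal bar in $B_0$. If $l=0$, we are done. Otherwise, resolve $B_0$ with seeds which also lie beyond the coordinates of $c$, and number the rows so that $\ty(r_1)$ is the largest for all small $\eps$. Adding the bar $(r_1,c)$ to $B_0$ gives a staircase matrix $B$, to which the resolution extends with $\ty(c)=\ty(r_1)$. For $j>1$, we have $\tf(r_j)\ll\tf(c)$ by (R1) and (R2). Strict positions also remain strict for $\tf$. Lemma~\ref{lem:eliminate} now finishes the induction.
\end{proof}

\subsection{The min--max formula}
A \emph{resolved bar} is the closed segment from $\tf(r)$ to $\tf(c)$, where $(r,c)$ is a bar of $B$. By (R2), parallel resolved bars are disjoint. A horizontal and a vertical one can only meet at a common generator, or at a point interior to both, which we call a \emph{crossing}. The intersection graph $\Gamma$ of the resolved bars is therefore bipartite. We write $\nu(\Gamma)$ for the size of a maximum matching.

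\begin{thm}\label{thm:minmax}
Let $A$ be a graded matrix with $k=2$, and let $B$ be a staircase matrix obtained from it as in Proposition~\ref{prop:normal}. Suppose that $B$ has $b$ bars, and choose any resolution. Then
\[
\rho(A)=b-\nu(\Gamma),
\]
and this is also the largest number of pairwise disjoint resolved bars.
\end{thm}

\begin{proof}
We have $\rho(A)=\rho(B)$. By K\H{o}nig's theorem, the largest independent set of the bipartite graph $\Gamma$ has size $b-\nu(\Gamma)$.

Every nonzero entry of a completion of $B$ satisfies $\tf(r)\preceq\tf(c)$. If the completion has rank $n$, Lemma~\ref{lem:factor} with $g=\tf$ gives $n$ points meeting all the resolved bars. Hence $n\ge b-\nu(\Gamma)$.

Conversely, take a maximum matching and write $B$ as a sum of $b-\nu(\Gamma)$ matrices, one for each matched pair and one for each unmatched bar. A single bar, or two bars with a common generator, form a matrix of rank one. If two matched bars $(r,c)$ and $(r',c')$ cross, then $\tf(r)\ll\tf(c')$ and $\tf(r')\ll\tf(c)$. Inserting $B_{rc}$ at $(r,c')$ and $B_{r'c'}$ at $(r',c)$ makes their summand of rank one. We obtain a matrix $B+E$ of rank at most $b-\nu(\Gamma)$, which Lemma~\ref{lem:eliminate} turns into a completion of $B$ of the same rank.
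\end{proof}

The idea that the terms lost modulo $xy$ can be placed at crossings of curves also appears in knot Floer homology \citep{Hanselman2023}. Our proofs are constructive. Since polynomials in a small $\eps$ are compared lexicographically, they compute $\rho(A)$ with polynomially many arithmetic operations.

\begin{ex}
The unresolved picture is not enough to decide which bars interact. A horizontal bar from $(0,1)$ to $(2,1)$ touches a vertical bar from $(1,2)$ to $(1,1)$. The resolution separates them, and $\rho=2$. Now take the staircase through $(0,2),(1,2),(1,1),(2,1)$ and a separate vertical bar from $(1,3)$ to $(1,0)$. No two of these four bars cross. However, the resolution places the long bar at $\tx=1+3\eps+O(\eps^2)$ and the short one at $\tx=1+2\eps+O(\eps^2)$. The long bar then crosses the lower horizontal bar, so $\nu=2$ and $\rho=2$.
\end{ex}

Return to a \mdm function and let $I$ be a union of components. The tied part of $D_p[I]$ is block diagonal, so Proposition~\ref{prop:normal} may be applied inside each component. In this way every component $C$ has its own staircases in degree $p$. Resolve all of them together. Let $\Gamma_p(I)$ be the intersection graph, and let $\Gamma_p(C)$ be the subgraph induced by the bars of $C$.

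\begin{cor}\label{cor:crossings}
Let $f:K\to\R^2$ be \mdm. For every union $I$ of components,
\[
\kappa_p(I)=\nu(\Gamma_p(I))-\sum_{C\subseteq I}\nu(\Gamma_p(C)).
\]
In particular, the number $\kappa_p$ in Theorem~\ref{thm:equation} is at most the number of crossings in degree $p$ between different components of the same cluster. If there is no such crossing in any degree and the components lying on cycles are flat, then \eqref{eq:BAK} holds unchanged.
\end{cor}

\begin{proof}
The resolution restricts to a resolution for each component, so the formula follows from Theorem~\ref{thm:minmax}. A matching in $\Gamma_p(I)$ consists of matchings in the $\Gamma_p(C)$ and of edges between different components, and these edges are crossings. The last claim follows from Proposition~\ref{prop:local}(2).
\end{proof}

\section{Optimality}\label{sec:optimal}

We now let $k$ be arbitrary and ask whether the bound $\rank D_p\ge\rho_p(\cC)$ can be improved. There are two difficulties. Completions of least rank need not form a chain complex, and an abstract chain complex need not come from a \mdm function. We begin with the second.

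\subsection{Realizing a graded complex}
We use the rational Hurewicz theorem \citep{Klaus2004}: if a space is $(d-1)$-connected, $d\ge2$ and $2\le q\le2d-2$, then the kernel of the Hurewicz map $\pi_q\to H_q$ is a torsion group.

\begin{prop}\label{prop:realize}
Let $G$ be a finite poset with maps $\ind:G\to\{0,\dots,n\}$ and $g:G\to\R^k$ such that $\tau<\sigma$ implies $\ind\tau<\ind\sigma$ and $g(\tau)\precneqq g(\sigma)$. Let $D$ be a differential of degree $-1$ on $\Q^G$ such that $D_{\tau\sigma}\ne0$ implies $\tau<\sigma$. Put $d=n+k+3$. Then there is a \mdm function $f':K'\to\R^k$ whose critical points are a vertex $*$ and simplices $\sigma'$, for $\sigma\in G$, such that
\begin{enumerate}
\item $\dim\sigma'=d+\ind\sigma$ and $f'(*)\ll f'(\sigma')=g(\sigma)$;
\item $\sigma'\flow\tau'$ if and only if $\tau\le\sigma$;
\item the Morse differential on the $\sigma'$ is $D$, after rescaling the generators.
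\end{enumerate}
\end{prop}

\begin{proof}
Start with the vertex $*$, with a sufficiently small value, and treat the elements of $G$ in order of increasing index. For each $\tau$ we add a set $B_\tau$ of new simplices, made of $\tau'$ and of gradient pairs, with $f'\preceq g(\tau)$ on $B_\tau$. We require that
\[
K_J=\{*\}\cup\bigcup_{\tau\in J}B_\tau
\]
be a subcomplex for every lower set $J$ of treated elements, and that (1)--(3) hold for these elements.

Each $K_J$ is compatible and $(d-1)$-connected. Let $K_J^q$ be the subcomplex obtained by keeping the $\tau$ with $\dim\tau'\le q$. The homology of $(K_J^q,K_J^{q-1})$ is concentrated in degree $q$, where it is the Morse chain group, and the connecting maps give the Morse differential. For $q\geq3$, the relative Hurewicz theorem identifies this group with $\pi_q(K_J^q,K_J^{q-1})$.

Let $\sigma$ be the next element and put
\[
J=\{\tau\mid\tau<\sigma\},\qquad J_i=\{\tau\in J\mid g_i(\tau)<g_i(\sigma)\},\qquad J_T=\bigcap_{i\in T}J_i .
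\]
These are lower sets and $J=J_1\cup\dots\cup J_k$. Let $\Delta$ be a new simplex of dimension $m+1=d+\ind\sigma$, with facets $F_1,\dots,F_{m+2}$. It will be $\sigma'$. Each of its facets needs a value different from $g(\sigma)$, so we attach each facet inside one of the $K_{J_i}$.

\smallskip
\emph{Step 1: a chain map.}
Let $Y$ be the quotient of $\partial\Delta$ by the contractible subcomplex $F_{k+1}\cup\dots\cup F_{m+2}$. Besides the base point, it has one cell $e_T$ of dimension $m+1-|T|$ for each non-empty $T\subseteq\{1,\dots,k\}$, coming from $\bigcap_{i\in T}F_i$. Orient the cells so that they are alternating in their indices,
\[
\partial e_{i_1\dots i_l}=\sum_je_{ji_1\dots i_l},
\]
and $\sum_je_j$ is the image of the fundamental cycle of $\partial\Delta$. The Mayer--Vietoris sequence
\[
\cdots\to\bigoplus_{|T|=2}\Q^{J_T}\to\bigoplus_i\Q^{J_i}\to\Q^J\to0
\]
commutes with $D$. It is exact, because the part belonging to each $\tau\in J$ is the augmented chain complex of a simplex. Starting from the cycle $D\sigma$ and lifting repeatedly, we find alternating chains $z_T\in\Q^{J_T}$, of dimension $m+1-|T|$ in $K_J$, with
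\[
\sum_jz_j=D\sigma,\qquad Dz_{i_1\dots i_l}=\sum_jz_{ji_1\dots i_l}.
\]
Thus $\theta(e_T)=z_T$ is a chain map.

\smallskip
\emph{Step 2: a continuous map.}
We construct a based map $h:Y\to K_J$ which sends each $e_T$ into $K_{J_T}^{\dim e_T}$ and induces $\ell\theta$ for some integer $\ell\geq1$.

Divide the barycentric coordinates of $\Delta$ by the last one. This identifies $Y$ with the one-point compactification of $\partial(\R^k_{\ge0})\times\R_{>0}^{m+1-k}$. So $Y=S^{m+1-k}\wedge Y_0$, compatibly with the cells. Precomposing with a map of degree $\ell'$ on the sphere factor preserves every subcomplex of $Y$. It multiplies by $\ell'$ both the chain map induced by a partially defined $h$ and the homotopy class of the composite of $h$ with an attaching map.

Suppose that $h$ is defined on a subcomplex containing the boundary of a $q$-cell $e_T$, with attaching map $a$. We may assume that $\ell z_T$ is integral, so that it corresponds to a class $\zeta\in\pi_q(K^q_{J_T},K^{q-1}_{J_T})$. The elements $\partial\zeta$ and $[h\circ a]$ of $\pi_{q-1}(K^{q-1}_{J_T})$ have the same Hurewicz image, namely the cycle $\ell Dz_T$. Since $2\le q-1\le2d-2$, their difference has finite order. After multiplying $h$ and $\zeta$ by this order, they are equal, and $h$ extends over $e_T$ by a representative of $\zeta$. Induction on the cells gives $h$.

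From now on we regard $h$ as a map on $\partial\Delta$. It represents the class $\ell D\sigma\in H_m(K_J)$. Put $F_1'=F_1\cup F_{k+1}\cup\dots\cup F_{m+2}$ and $F'_i=F_i$ for $2\le i\le k$. Then the $F'_i$ cover $\partial\Delta$, and $h(F_i')\subseteq K_{J_i}$.

\smallskip
\emph{Step 3: a simplicial map.}
Let $\Sigma_j$ be the $j$th barycentric subdivision of $\partial\Delta$. For each $\tau\in J$, choose $i$ with $\tau\in J_i$, and a simplex $\xi_\tau$ of dimension $\dim\tau'\le m$ in the interior of $F_i$. We take these simplices pairwise disjoint, in one fine subdivision. Since $K_{J_i}$ is connected, we can deform $h$ on each $F_i$, inside $K_{J_i}$ and relative to $\partial F_i$, so that it maps $\xi_\tau$ affinely onto $\tau'$.

Let $\phi:\Sigma_s\to K_J$ be a simplicial approximation of $h$ on a further subdivision. It still maps $F_i'$ into $K_{J_i}$. By Sperner's lemma applied to $\xi_\tau$, every $\tau'$ with $\tau\in J$ is the image of a simplex.

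\smallskip
\emph{Step 4: the new simplices.}
Regard $\Sigma_0,\dots,\Sigma_s$ as complexes on disjoint sets of new vertices, and order the vertices of $\Sigma_s$. Let $B_\sigma$ consist of $\sigma'=\Delta$ and of the following simplices $a\cup b$, where $a\in\Sigma_j$ is non-empty and $b$ may be empty.
\begin{itemize}
\item If $j<s$, then $b$ is the set of vertices of $\Sigma_{j+1}$ given by a chain of simplices of $\Sigma_j$ which all contain $a$. We let $v(a)$ be the vertex of $\Sigma_{j+1}$ given by $a$.
\item If $j=s$, then $b\subseteq\phi(a')$ for some $a'\in\Sigma_s$ containing $a$. We let $v(a)=\phi(\min a)$.
\end{itemize}
Then $K_J\cup B_\sigma$ is a simplicial complex. Pair the simplices $a\cup b$ by adding or removing $v(a)$. Let $Z_i$ be the union of $K_{J_i}$ and of the simplices $a\cup b$ obtained when the same construction is applied to $F'_i$ in place of $\partial\Delta$. It is a subcomplex which separates no pair, and $Z_i\cap K_J=K_{J_i}$. Every $a\cup b$ belongs to some $Z_i$.

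Let $\lambda(a\cup b)>0$ be a strictly increasing function of the triple
\[
\bigl(j,\ -|a|,\ -|b\setminus\{v(a)\}|\bigr),
\]
ordered lexicographically. Put $f'(\sigma')=g(\sigma)$ and, for a small $\eta>0$,
\[
f'_i(a\cup b)=\begin{cases}g_i(\sigma)-\eta\,\lambda(a\cup b)&\text{if }a\cup b\in Z_i,\\ g_i(\sigma)&\text{otherwise.}\end{cases}
\]
Paired simplices have the same value, and this value is $\precneqq g(\sigma)$. Let $\pi$ be a facet of $a\cup b$ other than its partner. It belongs to every $Z_i$ containing $a\cup b$. If $\pi\in B_\sigma$, then $\lambda(\pi)>\lambda(a\cup b)$, so $f'(\pi)\precneqq f'(a\cup b)$. If $\pi\in K_J$, the same conclusion holds for small $\eta$, because $f'\preceq g(\sigma)$ on $K_J$ and $f'_i<g_i(\sigma)$ on $K_{J_i}$. Hence $f'$ remains \mdm, its new gradient pairs are the chosen ones, and $\sigma'$ is critical.

\smallskip
\emph{Step 5: the flow and the differential.}
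As in the proof of Lemma~\ref{lem:conley}, the simplices reached from $\sigma'$ form a compatible subcomplex. It lies in $K_J\cup B_\sigma$ and contains $\Sigma_0$. Suppose that it contains $\Sigma_j$ with $j<s$, and let $a_1\supsetneq\dots\supsetneq a_l$ be a chain in $\Sigma_j$. Start from $a_1$, add $v(a_1)$, pass to the face $a_2\cup\{v(a_1)\}$, add $v(a_2)$, and so on. We arrive at $\{v(a_1),\dots,v(a_l)\}$, so $\Sigma_{j+1}$ is reached. Likewise, starting from $a\in\Sigma_s$, we repeatedly add $\phi(\min a)$ if it is absent and delete $\min a$, and we arrive at $\phi(a)$. By Step 3, this proves (2).

Finally, $W=K_J\cup B_\sigma\setminus\{\sigma'\}$ is a compatible subcomplex with the same critical points as $K_J$, all of dimension at most $m$. The Morse boundary of $\sigma'$ is therefore the class of $\partial\Delta$ in $H_m(W)=H_m(K_J)$. For $j<s$, the inclusions of $\Sigma_j$ and $\Sigma_{j+1}$ in $W$ are homotopic as maps from $\partial\Delta$. Indeed, on a simplex $a\in\Sigma_j$ both take values in the part of the $j$th stage built on the faces of $a$, which is a cone with apex $v(a)$, so the carrier lemma applies. The inclusion of $\Sigma_s$ is contiguous to $\phi$. Hence the Morse boundary of $\sigma'$ is $\ell D\sigma$, and rescaling $\sigma$ by $\ell$ gives (3).
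\end{proof}

\subsection{Equality in the Morse inequalities}

\begin{defn}[Enlargement]
Let $I$ be a union of critical components of a \mdm function $f:K\to\R^k$. An \emph{enlargement of $I$ with shift $d$} is a \mdm function $f':K'\to\R^k$, with critical set $\cC'$ and Morse differential $D'$, together with an injection $I\to\cC'$ such that
\begin{enumerate}
\item values are preserved and indices are raised by $d$;
\item tied entries are preserved, after rescaling the generators;
\item each component in $I$ is mapped onto a component of $f'$, and every other component of $f'$ is a single point.
\end{enumerate}
\end{defn}

In an enlargement, $\rho_{p+d}(\cC')=\rho_p(I)$. So $\Lambda_{\cC'}$ is the sum of $t^d\Lambda_I$ and of the usual term $t^{\dim\sigma}$ for each additional isolated critical point $\sigma$.

\begin{thm}\label{thm:optimal}
Let $I$ be any union of critical components of a \mdm function $f:K\to\R^k$.
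\begin{enumerate}
\item For every $p$, there is an enlargement of $I$ with $\rank D'_{p+d}=\rho_p(I)$. Its strong Morse inequality of degree $p+d$ is an equality.
\item If $k=2$, one enlargement has this property for all $p$. It satisfies $\Lambda_{\cC'}=P_{K'}$, and \eqref{eq:main} holds for it with $Q=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $q$, let $A_q$ be a completion of $D_q[I]$ of least rank. The product $E=A_{q-1}A_q$ is strict. Indeed, at a position which is not strict, only products of two tied entries contribute. These stay inside one component, so their sum is the corresponding entry of $D_{q-1}D_q=0$.

We cancel $E$ by adding generators of index $q$; compare the use of auxiliary generators by \citet{Popovic2023b}. If $E=UV$ and the new generators have values for which $U$ and $V$ are strict, we replace the two matrices by
\[
\begin{pmatrix}A_{q-1}&-U\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A_q\\ V\end{pmatrix}.
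\]
Their product is zero. No nonzero tied entry is created, so the neighbouring products remain strict. Fix $\delta>0$ such that $2\delta$ is less than every positive difference between coordinates of the current generators. There are three possible choices.
\begin{enumerate}
\item[(a)] Take a new generator of value $f(r)+\delta\one$ for each row $r$ of $E$, with $U$ the identity and $V=E$. The row space of $A_q$ is unchanged.
\item[(b)] Take a new generator of value $f(c)-\delta\one$ for each column $c$ of $E$, with $U=E$ and $V$ the identity. The column space of $A_{q-1}$ is unchanged.
\item[(c)] If $k=2$, apply Lemma~\ref{lem:factor} to $E$ with $g(r)=f(r)+\delta\one$ and $g(c)=f(c)-\delta\one$. Take new generators of values $u_j$, let $U$ have columns $w_j$, and let $V$ have rows $\psi_j$. Both the row space of $A_q$ and the column space of $A_{q-1}$ are unchanged.
\end{enumerate}
When the row space of $A_q$ is unchanged, so is its rank, and an identity $A_qA_{q+1}=0$ persists. When the column space of $A_{q-1}$ is unchanged, so is its rank, and an identity $A_{q-2}A_{q-1}=0$ persists.

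For (1), apply (a) for $q=p,p-1,\dots,1$, and then (b) for $q=p+1,p+2,\dots$. For (2), apply (c) for every $q$. We obtain a chain complex on a set $G\supseteq I$ with the required ranks and the original tied entries.

Declare $\tau<\sigma$ in $G$ in two cases: when $\tau$ has smaller index and $f(\tau)\ll f(\sigma)$, and when $\sigma,\tau$ are distinct points of $I$ with $\sigma\flow\tau$. By \eqref{eq:descent}, this is a partial order satisfying the hypotheses of Proposition~\ref{prop:realize}. Two distinct comparable elements share a coordinate only in the second case. So the function given by that proposition has exactly the components required of an enlargement. The statements on equality follow from Lemma~\ref{lem:conley}, since the left-hand side of \eqref{eq:main} is dominated by $\Lambda_{\cC'}$ and dominates $P_{K'}$.
\end{proof}

\begin{cor}\label{cor:optimal}
Fix $k$. Suppose that a lower bound $\rho_p^*\le\rank D_p$ holds for all \mdm functions with $k$ parameters and all $p$. Suppose also that it depends only on the components with more than one point, through their indices, values and tied entries up to rescaling, and that it commutes with shifts of the indices. Then $\rho_p^*\le\rho_p(\cC)$ for every function and every $p$.
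\end{cor}

\begin{proof}
Apply the bound in degree $p+d$ to the enlargement of $\cC$ given by Theorem~\ref{thm:optimal}(1).
\end{proof}

\section{Three or more parameters}\label{sec:three}

The restriction to $k=2$ in Theorems~\ref{thm:minmax} and~\ref{thm:optimal}(2) reflects a real change of behaviour.

\subsection{Failure of simultaneous equality}

\begin{ex}\label{ex:three}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. For $1\le i\le 3$ and $1\le i<j\le3$ respectively, take the following generators:
\[
\begin{array}{c|c|c|c}
\text{generator}&\text{index}&\text{value}&\text{boundary}\\ \hline
r_i&0&e_i&0\\
s_{ij}&1&e_i+e_j&r_i-r_j\\
u_i&1&\one+e_i&r_1+r_2+r_3\\
c_{ij}&2&\one+e_i+e_j&u_i-u_j
\end{array}
\]
Order them by increasing index and value. Proposition~\ref{prop:realize} realizes them as a union $I$ of components; we suppress the shift from the notation. The only strict positions of $D_0[I]$ are the $(r_i,u_i)$, and no position $(u_i,c_{jl})$ is strict. Putting $-2$ at each $(r_i,u_i)$, we see that $\rho_0(I)=\rho_1(I)=2$.

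Suppose that both ranks equal $2$ in some enlargement. Restrict its first matrix to the rows $r_i$ and its second matrix to the columns $c_{ij}$. The columns of the first are combinations of the columns $s_{ij}$, so they have sum zero. In particular, the column $u_i$ is $r_1+r_2+r_3-3r_i$. The rows of the second are combinations of the rows $u_i$, so a nonzero row has at least two nonzero entries.

Let $w$ be a generator of index $1$, other than the $u_i$, with a nonzero row. Its nonzero entries are strict, so $f(w)\ll\one+e_i$ for some $i$. Then $f(w)$ lies above at most one of $e_1,e_2,e_3$, and the column of $w$, having sum zero, vanishes. Thus only the $u_i$ contribute to the product of the two matrices. This product sends $c_{12}$ to $3(r_2-r_1)\ne0$, a contradiction. So Theorem~\ref{thm:optimal}(2) fails for $k=3$. It fails for every $k>3$ too, as we may append coordinates equal to the index.
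\end{ex}

\subsection{Complexity}
A set of points \emph{pierces} a family of boxes if it meets each of them. Minimum piercing of planar boxes is NP-hard \citep{Fowler1981}. We need this for a special kind of family, for which we give a reduction.

\begin{thm}\label{thm:hard}
For each fixed $k\ge3$, computing $\rho_0(\cC)$ from a \mdm function $f:K\to\Q^k$ is NP-hard, even when $K$ is a tree and all components are flat.
\end{thm}

\begin{proof}
We reduce from minimum vertex cover \citep{Karp1972}. Consider a graph with vertices $1,\dots,n$ and vertex cover number $\gamma$. List its edges as $E_1,\dots,E_N$, each edge being repeated $2n+1$ times.

For each vertex $i$, draw a path $P_i$ in the plane. It starts at $((2N+4)i,0)$ with a horizontal unit step and then descends to height $-N-1$. At height $-l$, if $E_l=\{i,j\}$, it makes a horizontal unit step away from $P_j$. The paths lie in disjoint vertical strips. The sides of $P_i$ alternate, starting with a horizontal one and ending with a vertical one; let $2n_i$ be their number. Call a corner \emph{marked} if the path turns there from vertical to horizontal.

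Our family of boxes consists of all sides, each prolonged by $1/10$ at both ends, and of rectangles $R_1,\dots,R_N$. Here $R_l$ is the closed $1/5$-neighbourhood, in the maximum norm, of the segment joining the two marked corners at height $-l$. Two sides meet only if they are consecutive, and then at their common corner. The rectangles are disjoint, and $R_l$ contains no corner besides its two marked ones.

We claim that the piercing number is $\sum n_i+\gamma$. For $i$ outside a minimum cover, take the $n_i$ unmarked corners of $P_i$. For $i$ in the cover, take its $n_i-1$ marked corners and one point on each end side. This gives the upper bound.

Conversely, consider a piercing set with $\sum n_i+w$ points, where $w\le n$. If $u$ of them are not corners, counting sides gives $2(\sum n_i+w-u)+u\ge2\sum n_i$, so $u\le2n$. Hence, for each edge, one of its $2n+1$ rectangles is pierced at a marked corner. The vertices $i$ for which a marked corner of $P_i$ is used therefore form a cover. The sides of $P_i$ need at least $n_i$ points, and $n_i$ points suffice only if they are the unmarked corners. So this cover has at most $w$ elements, which proves the claim.

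Write the boxes as $\{u\mid a_j\preceq u\preceq b_j\}$. Two distinct boxes which meet are of different kinds among horizontal sides, vertical sides and rectangles. Their coordinates then have different fractional parts, so $a_i\ll b_j$ and $a_j\ll b_i$.

Let $K$ be a star with one leaf $r_j$ and one edge $c_j$ for each box. Put
\[
\begin{array}{lll}
f(r_j)=(a_j,-1),&f(c_j)=(b_j,1)&\text{for a side,}\\
f(r_j)=(a_j,0),&f(c_j)=(b_j,0)&\text{for a rectangle.}
\end{array}
\]
If $k>3$, append coordinates equal to $-1$ on leaves and to $1$ on edges. Give the centre a value $\ll$ all the others. Then $f$ is \mdm, all simplices are critical, and the components are the centre and the flat sets $\{r_j,c_j\}$. The nonzero tied entries of $D_0$ are the $(r_j,c_j)$.

Apply Lemma~\ref{lem:factor} to a completion of $D_0$, using the first two coordinates. It shows that $\rho_0(\cC)$ is at least the piercing number. Conversely, assign each box to a point of a minimum piercing set which it contains. If two distinct boxes $i,j$ are assigned to the same point, then $(r_i,c_j)$ is strict. So the boxes assigned to each point can be completed to a block of rank one, all other strict entries being zero. Therefore $\rho_0(\cC)=\sum n_i+\gamma$.
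\end{proof}

\section{Conclusion and future work}

We have extended the Morse equation for critical components to all \mdm functions. The bounds $\rho_p$ behind the extension are the best local ones in the sense of Corollary~\ref{cor:optimal}. With two parameters, they are given by a matching problem on staircases and can all be attained together. With more parameters, each strong inequality remains sharp, but the bounds are hard to compute and need not be attained together.

Some questions are left open. Our extremal functions use a shift of the indices and additional isolated critical points. Stronger inequalities may hold in a fixed low dimension or on a fixed manifold. For $k\ge3$, Example~\ref{ex:three} shows that there are further constraints linking consecutive degrees, and it would be interesting to describe them. Finally, Corollary~\ref{cor:crossings} suggests that the no-cycle condition of \citet{Wan1975} could be replaced by a count of crossings between Pareto arcs of the same index.

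\end{document}
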